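\documentclass[a4paper]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\thick}{thick}
\newcommand{\flnoeth}{\operatorname{noeth}^{\mathrm{fl}}}
\newcommand{\kos}[2]{{#1/\!\!/#2}}
\newcommand{\ges}{\geqslant}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Dimensions via chains of prime ideals]{Dimensions of triangulated categories via\\ chains of prime ideals}
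\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the lower bound of Bergh, Iyengar, Krause, and Oppermann for the dimension of a triangulated category. It turns a chain of prime ideals directly into a non-zero composite of coghost maps, using the ascending chain condition. The same argument bounds the dimension of the derived category of a commutative noetherian ring from below by its Krull dimension, without big Cohen--Macaulay algebras.
\end{abstract}

\maketitle

\section{Introduction}

Rouquier's dimension of a triangulated category \cite{Rq:dim} counts the cones required to build all objects from a single, optimally chosen, generator. An upper bound can be had by exhibiting one good generator, whereas a lower bound has to deal with all of them. Bergh, Iyengar, Krause, and Oppermann \cite{BIKO} found a general lower bound in terms of a ring of operators, and used it to estimate representation dimensions of Artin algebras. The purpose of this note is to give a simpler proof of their theorem.

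Let $R=\bigoplus_{i\ges 0}R^i$ be a graded-commutative ring acting centrally on a triangulated category $\sfT$, so that
\[
\Hom^*_\sfT(X,Y)=\bigoplus_{i\in\mathbb Z}\Hom_\sfT(X,\Sigma^iY)
\quad\text{and}\quad \End^*_\sfT(X)=\Hom^*_\sfT(X,X)
\]
are graded $R$-modules. A graded $R$-module $M$ belongs to $\flnoeth(R)$ when, for some $n$,
\begin{enumerate}[\quad\rm(1)]
\item the submodule $M^{\ges n}=\bigoplus_{i\ges n}M^i$ is noetherian, and
\item $\length_{R^0}M^i<\infty$ for all $i\ge n$.
\end{enumerate}
Following \cite[\S2]{BIKO}, the dimension of such a module is defined by
\begin{equation}
\label{eq:dim}
\dim_RM=\inf\{d\in\mathbb Z_{\ges 0}\mid \length_{R^0}M^i=O(i^{d-1})\text{ as }i\to\infty\}\,.
\end{equation}
This is also the Krull dimension of $M^{\ges n}$ over the even part of $R$, but only \eqref{eq:dim} is used below. The result to be proved is \cite[Theorem~1.1]{BIKO}:

\begin{theorem}
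\label{ithm:main}
If $X$ is an object of $\sfT$ with $\Hom^*_\sfT(X,Y)$ in $\flnoeth(R)$ for all $Y\in\sfT$, then
\[
\dim\sfT\ge\dim_R\End^*_\sfT(X)-1\,.
\]
\end{theorem}

We prove it as Theorem~\ref{thm:main}, which includes the variants in \cite[Theorem~4.2]{BIKO}. If $\End^*_\sfT(X)$ has dimension larger than $c$, then the annihilator of $\id_X$ lies at the bottom of a chain of primes $\fp_0\subsetneq\dots\subsetneq\fp_c$. Given a generator $G$, we climb this chain: a morphism with annihilator inside $\fp_{i-1}$ can be followed by a $G$-coghost in such a way that the composite has annihilator inside $\fp_i$. This is Lemma~\ref{lem:step}. After $c$ steps one has a non-zero composite of $c$ coghosts, and the Ghost Lemma gives $\dim\sfT\ge c$.

The use of Koszul objects and of the Ghost Lemma follows \cite{Pb,BIKO}. The proof in \cite{BIKO} obtains its ghosts from filter-regular sequences, and so from associated primes and prime avoidance. To detect their composite it uses a second Koszul object, a bound on the annihilator of that object, a formula for its support, and Krull's height theorem. A further comparison of supports leads from $\Hom^*_\sfT(X,G)$ to $\End^*_\sfT(X)$. None of these steps occurs here, nor does the reduction to the even part of $R$.

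Related bounds, based on regular sequences, are due to Bai and C\^ot\'e \cite[\S5]{BC}, Kekkou, Letz, and Stephan \cite{KLS}, and Letz \cite{Le}. The last of these papers and its sequel by Mifune \cite{Mi} are the closest to ours. In particular, the idea of making a ghost out of powers of an \emph{arbitrary} element is Letz's \cite[Lemma~2.3]{Le}; its contravariant form is \cite[Lemma~2.3]{Mi}. To see that a composite of such maps is non-zero, Letz assumes that the elements form a regular sequence, and obtains a bound in terms of depth. Mifune, working in the derived category of a commutative ring, reaches the Krull dimension by invoking big Cohen--Macaulay algebras. Our contribution is the non-vanishing argument: with a larger exponent in the Koszul object, it takes a few lines and needs no regularity. One consequence is an elementary proof of \cite[Theorem~1.2]{Mi}:

\begin{corollary}
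\label{icor:rings}
For each commutative noetherian ring $A$, the bounded derived category $\sfD^b(A)$ of finitely generated $A$-modules satisfies $\dim\sfD^b(A)\ge\dim A$.
\end{corollary}

This is deduced in Section~\ref{sec:applications}, where we also show that the term $-1$ in Theorem~\ref{ithm:main} can be dropped when the modules $\Hom^*_\sfT(X,Y)$ are noetherian.

\section{Chains of prime ideals}

This section contains two standard facts about graded modules, with proofs.

\subsection*{Localization}
Throughout, elements, ideals, and submodules are homogeneous, and $R^+=R^{\ges 1}$. All ideals of $R$ are then two-sided, and elements of even degree, \emph{even} elements for short, are central. If an ideal is not contained in a prime $\fp$, then it has an even element outside $\fp$: take a square.

We write $M_\fp$ for the localization of $M$ at the set of even elements outside $\fp$. This is an exact functor, and it takes noetherian $R$-modules to noetherian $R_\fp$-modules.

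\begin{lemma}
\label{lem:local}
If $M$ is in $\flnoeth(R)$ and $\fp$ is a prime with $\fp\not\supseteq R^+$, then $M_\fp$ is noetherian.
\end{lemma}

\begin{proof}
Take an even $u\in R^+\setminus\fp$. For every $n$, each element of $M/M^{\ges n}$ is killed by a power of $u$, so $M_\fp=(M^{\ges n})_\fp$.
\end{proof}

\subsection*{Dimension}
The class $\flnoeth(R)$ is closed under shifts, submodules, quotients, and extensions. By \eqref{eq:dim}, shifts do not change dimension, and the dimension of an extension is the larger of the dimensions of its two ends.

\begin{lemma}
\label{lem:chain}
If $M$ is in $\flnoeth(R)$ and $0\le c<\dim_RM$, then there are primes
\[
\fp_0\subsetneq\dots\subsetneq\fp_c\quad\text{with}\quad \ann_RM\subseteq\fp_0\quad\text{and}\quad \fp_c\not\supseteq R^+\,.
\]
\end{lemma}

\begin{proof}
For large $n$ the module $M^{\ges n}$ is a finite sum of cyclic submodules, all noetherian and of finite length in each degree. One of them has dimension larger than $c$; it is a shift of $R/I$ for an ideal $I\supseteq\ann_RM$. Let $\fp_0\supseteq I$ be an ideal maximal subject to $\dim_RR/\fp_0>c$. For $a\notin\fp_0$ there is, up to a shift, an exact sequence
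\[
0\longrightarrow R/(\fp_0:a)\xrightarrow{\ a\ }R/\fp_0\longrightarrow R/(\fp_0+Ra)\longrightarrow0\,.
\]
The module on the right has dimension at most $c$, so the one on the left has dimension larger than $c$. Hence $(\fp_0:a)=\fp_0$, and $\fp_0$ is prime.

As $\dim_RR/\fp_0>0$, there is an $a\in R^+\setminus\fp_0$, which settles the case $c=0$. For $c\geq 1$ set $N=R/(\fp_0+Ra)$. Repeated use of the exact sequence gives
\[
\length_{R^0}(R/\fp_0)^i\le\sum_{j=0}^i\length_{R^0}N^j\,,
\]
whence $\dim_RN>c-1$. Induction on $c$, applied to $N$, supplies $\fp_1,\dots,\fp_c$.
\end{proof}

\section{Koszul objects and coghosts}

From now on a \emph{morphism} $X\to Y$ is an element of $\Hom^*_\sfT(X,Y)$, of any degree. All we need to know about the central action of $R$ is that composition is $R$-bilinear up to the usual signs. These signs are trivial for even elements of $R$, and they have no effect on annihilators or submodules.

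\subsection*{Koszul objects}
For an object $Y$ and an even element $x\in R$, the \emph{Koszul object} $\kos Yx$ is defined by an exact triangle
\[
Y\xrightarrow{\ x\ }\Sigma^{|x|}Y\longrightarrow\kos Yx\longrightarrow\Sigma Y\,.
\]
Regard the middle arrow as a morphism $\iota\colon Y\to\kos Yx$ of degree $-|x|$. The long exact sequences of the triangle show the following, for all objects $X,G$ and each prime $\fp$.
\begin{enumerate}
\item[(K1)] One has $x\iota=0$.
\item[(K2)] If $e\colon X\to Y$ satisfies $\iota e=0$, then $e=xh$ for some $h\colon X\to Y$.
\item[(K3)] If $\Hom^*_\sfT(Y,G)_\fp$ is noetherian, then so is $\Hom^*_\sfT(\kos Yx,G)_\fp$.
\end{enumerate}

\subsection*{Coghosts}
Fix an object $G$. Put $\thick^0(G)=\{0\}$, and let $\thick^1(G)$ be the closure of $G$ under $\Sigma^{\pm1}$, finite direct sums, and retracts. For $c\ge2$, let $\thick^c(G)$ consist of the retracts of those objects $F$ that fit into an exact triangle
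\begin{equation}
\label{eq:thick}
F'\to F\to F''\to\Sigma F'\quad\text{with $F'\in\thick^{c-1}(G)$ and $F''\in\thick^1(G)$.}
\end{equation}
The \emph{dimension} $\dim\sfT$ is the infimum of the integers $n\ge0$ such that $\sfT=\thick^{n+1}(G)$ for some $G$.

Call $\theta\colon Y\to Y'$ a \emph{$G$-coghost at $\fp$} if the induced map
\[
\Hom^*_\sfT(\theta,G)_\fp\colon\Hom^*_\sfT(Y',G)_\fp\longrightarrow\Hom^*_\sfT(Y,G)_\fp
\]
is zero. The next lemma is well known. It goes back to Kelly \cite{Ke}; see also \cite[Lemma~4.11]{Rq:dim}.

\begin{lemma}[Ghost Lemma]
\label{lem:ghost}
If $K_0\xrightarrow{\theta_1}K_1\to\cdots\xrightarrow{\theta_c}K_c$ are $G$-coghosts at $\fp$, then $\Hom^*_\sfT(\theta_c\cdots\theta_1,F)_\fp=0$ for each $F\in\thick^c(G)$.
\end{lemma}

\begin{proof}
The objects $F$ satisfying the conclusion are closed under $\Sigma^{\pm1}$, finite direct sums, and retracts. This covers $c\le1$, and for $c\ge2$ it allows us to take $F$ as in \eqref{eq:thick}. Let $g\in\Hom^*_\sfT(K_c,F)_\fp$. By the case $c=1$, the image of $g\theta_c$ in $\Hom^*_\sfT(K_{c-1},F'')_\fp$ is zero. So $g\theta_c$ is the image of some $g'\in\Hom^*_\sfT(K_{c-1},F')_\fp$. By induction $g'\theta_{c-1}\cdots\theta_1=0$, and hence $g\theta_c\cdots\theta_1=0$.
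\end{proof}

We come to the main step.

\begin{lemma}
\label{lem:step}
Let $\fq\subsetneq\fq'\subseteq\fp$ be primes and $f\colon X\to Y$ a morphism with $\ann_R(f)\subseteq\fq$. Assume $\Hom^*_\sfT(X,Y)_\fp$ and $\Hom^*_\sfT(Y,G)_\fp$ are noetherian. Then there exist an even element $x$ and a morphism $\theta\colon Y\to\kos Yx$ such that $\theta$ is a $G$-coghost at $\fp$ and
\[
\ann_R(\theta f)\subseteq\fq'\,.
\]
\end{lemma}

\begin{proof}
Take any even $r\in\fq'\setminus\fq$ and set
\[
M=\Hom^*_\sfT(Y,G)\oplus\bigl(\Hom^*_\sfT(X,Y)/Rf\bigr)\,.
\]
The kernels of $r,r^2,r^3,\dots$ on the noetherian module $M_\fp$ form an ascending chain. There is thus an $s\ge1$ such that, for all $m\in M_\fp$,
\begin{equation}
\label{eq:stable}
r^{2s+1}m=0\quad\text{implies}\quad r^sm=0\,.
\end{equation}
Set $x=r^{2s+1}$ and $\theta=r^s\iota$, where $\iota\colon Y\to\kos Yx$ is as above.

For each $g\colon\kos Yx\to G$ one has $r^{2s+1}g\iota=0$, by (K1). Hence $g\theta=r^sg\iota$ vanishes in $\Hom^*_\sfT(Y,G)_\fp$, by \eqref{eq:stable}. Thus $\theta$ is a $G$-coghost at $\fp$.

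Now let $a\in R$ satisfy $a\theta f=0$. Then $\iota\circ(ar^sf)=0$, so (K2) provides an $h\colon X\to Y$ with
\[
ar^sf=r^{2s+1}h\,.
\]
In particular $r^{2s+1}$ kills the class of $h$ modulo $Rf$. By \eqref{eq:stable} one has $ur^sh=bf$ for some even $u\notin\fp$ and some $b\in R$. Therefore $uar^sf=r^{s+1}bf$, that is,
\[
r^s(ua-rb)\in\ann_R(f)\subseteq\fq\,.
\]
As $r\notin\fq$, the element $ua-rb$ lies in $\fq$, and so in $\fq'$. Since $r\in\fq'$ and $u\notin\fq'$, we conclude that $a\in\fq'$.
\end{proof}

\begin{theorem}
\label{thm:chain}
Let $X$ be an object of $\sfT$, and $\fp_0\subsetneq\dots\subsetneq\fp_c=\fp$ a chain of primes containing $\ann_R\End^*_\sfT(X)$. If $\Hom^*_\sfT(X,Y)_\fp$ is noetherian for all $Y\in\sfT$, then
\[
\dim\sfT\ge c\,.
\]
\end{theorem}

\begin{proof}
Let $G$ be any object. Put $K_0=X$ and note that $\ann_R(\id_X)=\ann_R\End^*_\sfT(X)$ is contained in $\fp_0$. Starting from $f=\id_X$, apply Lemma~\ref{lem:step} to $\fp_{i-1}\subsetneq\fp_i\subseteq\fp$ for $i=1,\dots,c$ in turn. This produces Koszul objects $K_i=\kos{K_{i-1}}{x_i}$ and morphisms $\theta_i\colon K_{i-1}\to K_i$, each a $G$-coghost at $\fp$, with
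\[
\ann_R(\theta_i\cdots\theta_1)\subseteq\fp_i\,.
\]
The lemma applies at every stage, for $\Hom^*_\sfT(X,K_i)_\fp$ is noetherian by hypothesis, and $\Hom^*_\sfT(K_i,G)_\fp$ is noetherian by the hypothesis and (K3).

The annihilator of $\theta_c\cdots\theta_1$ lies in $\fp$, so this morphism is non-zero in $\Hom^*_\sfT(X,K_c)_\fp$. It is the image of $\id_{K_c}$ under $\Hom^*_\sfT(\theta_c\cdots\theta_1,K_c)_\fp$, and so the Ghost Lemma shows that $K_c\notin\thick^c(G)$. As $G$ was arbitrary, $\dim\sfT\ge c$.
\end{proof}

\begin{remark}
The coghost in Lemma~\ref{lem:step} is that of \cite{Le,Mi}, with $r^{2s+1}$ in place of $r^{s+1}$ and with $s$ chosen to suit the second summand of $M$ as well. When $X$ is a local ring and $r_1,\dots,r_c$ is a system of parameters, the smaller exponents require one to know that
\[
r_1^{s_1}\cdots r_c^{s_c}\notin(r_1^{s_1+1},\dots,r_c^{s_c+1})\,,
\]
which is the assertion of Hochster's monomial conjecture. The larger exponents replace this by the Artin--Rees lemma for a principal ideal; the passage from $h$ to $b$ above is a proof of the case needed. The expression $r^s(ua-rb)$ is modelled on the boundary ideals through which Coquand, Lombardi, and Roy \cite{CLR} characterize Krull dimension.
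\end{remark}

\section{The lower bound}

An object $G$ is a \emph{generator} of $\sfT$ if no proper thick subcategory contains it. The following statement comprises \cite[Theorems~1.1 and~4.2]{BIKO}.

\begin{theorem}
\label{thm:main}
Let $R$ be a graded-commutative ring acting centrally on a triangulated category $\sfT$, and let $X$ be an object satisfying one of these conditions:
\begin{enumerate}[\quad\rm(1)]
\item $\Hom^*_\sfT(X,Y)$ is in $\flnoeth(R)$ for all $Y\in\sfT$, or for one generator $Y$;
\item $\Hom^*_\sfT(Y,X)$ is in $\flnoeth(R)$ for all $Y\in\sfT$, or for one generator $Y$.
\end{enumerate}
Then $\dim\sfT\ge\dim_R\End^*_\sfT(X)-1$.
\end{theorem}

\begin{proof}
Passing to the opposite category interchanges (1) and (2) and changes neither side of the inequality, so assume (1). The objects $Y$ with $\Hom^*_\sfT(X,Y)$ in $\flnoeth(R)$ form a thick subcategory, by the closure properties of $\flnoeth(R)$. Under either form of (1), that subcategory is all of $\sfT$.

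Let $0\le c<\dim_R\End^*_\sfT(X)$. Lemma~\ref{lem:chain} gives primes $\fp_0\subsetneq\dots\subsetneq\fp_c$ containing $\ann_R\End^*_\sfT(X)$, with $\fp_c\not\supseteq R^+$. By Lemma~\ref{lem:local} the module $\Hom^*_\sfT(X,Y)_{\fp_c}$ is noetherian for all $Y$. Theorem~\ref{thm:chain} now yields $\dim\sfT\ge c$.
\end{proof}

\section{Applications}
\label{sec:applications}

When the modules $\Hom^*_\sfT(X,Y)$ are themselves noetherian, Theorem~\ref{thm:chain} applies to every chain of primes containing $\ann_R\End^*_\sfT(X)$. We record two consequences.

\subsection*{Commutative rings}
Let $A$ be a commutative noetherian ring. Placed in degree zero, it acts centrally on $\sfD^b(A)$.

\begin{proof}[Proof of Corollary~\ref{icor:rings}]
Take $R=A$ and $X=A$. For each $Y\in\sfD^b(A)$ the $A$-module $\Hom^*_{\sfD^b(A)}(A,Y)=H^*(Y)$ is noetherian, and $\End^*_{\sfD^b(A)}(A)=A$ has zero annihilator. By Theorem~\ref{thm:chain}, each chain of primes in $A$ has length at most $\dim\sfD^b(A)$.
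\end{proof}

\subsection*{Noetherian cohomology}
The next result should be compared with \cite[Theorem~B]{Le}, where the lower bound is a depth of $\End^*_\sfT(X)$.

\begin{corollary}
\label{cor:noetherian}
In the situation of Theorem~\ref{ithm:main}, if $\Hom^*_\sfT(X,Y)$ is noetherian for all $Y\in\sfT$, then
\[
\dim\sfT\ge\dim_R\End^*_\sfT(X)\,.
\]
\end{corollary}

\begin{proof}
For $0\le c<\dim_R\End^*_\sfT(X)$, take the chain $\fp_0\subsetneq\dots\subsetneq\fp_c$ given by Lemma~\ref{lem:chain}. The ideal $\fp_c+R^+$ contains $\fp_c$ properly. It is prime, because the quotient of $R$ by it is the domain $R^0/(\fp_c\cap R^0)$. Theorem~\ref{thm:chain}, applied to the extended chain, gives $\dim\sfT\ge c+1$.
\end{proof}

The additional hypothesis cannot be omitted.

\begin{example}
Let $k$ be a field and $\sfT$ the stable category of finitely generated modules over $k[z]/(z^2)$. It is equivalent to the category of finite dimensional vector spaces, with $\Sigma$ the identity, so $\dim\sfT=0$. Let $R=k[t]$, where $t$ has degree $2$ and acts by the identity transformation $\id_\sfT\to\Sigma^2$. Each $\Hom^*_\sfT(k,Y)$ is then in $\flnoeth(R)$. As $\End^*_\sfT(k)$ is one-dimensional in every degree, $\dim_R\End^*_\sfT(k)=1$, and equality holds in Theorem~\ref{ithm:main}.
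\end{example}

\end{document}
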